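\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath,amsfonts,amsthm}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\bbH}{\mathbb{H}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\PSL}{\mathrm{PSL}}
\newcommand{\Lim}{\mathcal{L}}
\newcommand{\eps}{\varepsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bv}{\mathbf{v}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}

\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\title{The shape of the limit sets of modular embeddings in $\PSL(2,\R)^r$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
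Geninska showed that the limit set of a Fuchsian group with a minimal modular embedding in $\PSL(2,\R)^r$ has interior points. We exhibit explicit regions in this limit set for every $r$. For $r\leq 3$ we show that it is a solid torus, and we determine it exactly if the group has cusps. The tool is an inequality for the growth indicator of a group with a nondiscrete projection.
\end{abstract}

\maketitle
\pagestyle{plain}

\setcounter{section}{-1}
\section{Introduction}

The limit set of a lattice in $\PSL(2,\R)^r$ is the entire geometric boundary of $(\bbH^2)^r$. For a given Zariski dense discrete subgroup of infinite covolume one can seldom say what the limit set is. We study this question for the groups that come from modular embeddings, such as those of triangle groups \cite{CW} and of lattice Veech groups \cite{Mo}.

Let $\Gamma$ be a subgroup of an irreducible arithmetic group in $\PSL(2,\R)^r$, $r\geq2$, and let $p_j$ be the projection to the $j$-th factor. We say that $\Gamma$ is \textit{of modular type} if $p_1(\Gamma)$ is a semi-arithmetic Fuchsian group with a modular embedding, and $r$ is the least number of factors for which such an embedding exists. Geninska \cite{G12} proved that the Furstenberg limit set of such a group is all of $(\partial\bbH^2)^r$ and that the limit set $\Lim_\Gamma$ contains a ball of dimension $2r-1$. In \cite{G15} she found the Furstenberg limit set and the dimension of the projective limit set for all finitely generated nonelementary subgroups of irreducible lattices.

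These results say neither where the ball lies nor how large it is. Identify the geometric boundary with the unit sphere $S^{2r-1}\subset\C^r$. As observed in \cite{G12}, the trace inequality of Schmutz Schaller and Wolfart \cite{SW} confines $\Lim_\Gamma$ to the region
$$\Omega:=\{w\in S^{2r-1}\mid |w_i|\leq|w_1| \text{ for } i=2,\ldots,r\},$$
which takes up one $r$-th of the sphere. The equality $\Lim_\Gamma=\Omega$ is shown there for two triangle groups, by an argument that works whenever $r=2$ and $\Gamma$ has parabolic elements. For $r\geq3$, explicit limit cones were obtained recently by Danciger, Gu\'eritaud and Kassel \cite{DGK} and by Nolte \cite{No}. In their examples all projections are discrete, whereas a group of modular type has $r-1$ dense projections.

\bigskip

The plan of the article is the following. In Section 1 we recall the limit cone $C_\Gamma\subset\R^r$ and Quint's growth indicator $\psi_\Gamma$. For groups of modular type, $\Lim_\Gamma$ consists of all $w$ with $(|w_1|,\ldots,|w_r|)\in C_\Gamma$.

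Section 2 shows that a direction of sufficiently fast growth can be pushed to a wall of the Weyl chamber without leaving the limit cone (Theorem~\ref{T:Wall} and Corollary~\ref{C:Walls}). For $x\in\R^r$ and a set $I$ of indices, let $x^I$ be obtained from $x$ by replacing the coordinates $x_i$, $i\in I$, with zero.

\begin{thmA}
Let $\Gamma$ be a Zariski dense subgroup of an irreducible arithmetic group in $\PSL(2,\R)^r$. Assume that $p_1(\Gamma)$ is discrete and that $p_i(\Gamma)$ is nondiscrete for all $i\in I$. If $x\in C_\Gamma$ and $\psi_\Gamma(x)\geq\frac12\sum_{i\in I}x_i$, then $x^I\in C_\Gamma$ and
$$\psi_\Gamma(x^I)\geq\psi_\Gamma(x)-\frac12\sum_{i\in I}x_i.$$
\end{thmA}

Growth along the walls also appears in the work of Weich and Wolf \cite{WW}, who use it to give a criterion for temperedness. For our purpose it is essential that Theorem A keeps the remaining coordinates of $x$ exactly, and that it includes the borderline case of its hypothesis.

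In Sections 3 and 4 we apply Theorem A to two vectors. One is the vector $\lambda=(1,\lambda_2,\ldots,\lambda_r)$ of Lyapunov exponents, where $\lambda_i\in(0,1)$ is the mean area distortion of the $i$-th component of the modular embedding. The other is $(1,\ldots,1)$, the direction of the parabolic elements. This gives our main result, which collects Theorems~\ref{T:Cone}, \ref{T:Topology}, \ref{T:Cusps} and Corollary~\ref{C:Exact}.

\begin{thmB}
Let $\Gamma<\PSL(2,\R)^r$ be of modular type.
\begin{itemize}
\item[(i)] $C_\Gamma$ contains the $r$-dimensional convex cone spanned by the vectors $\lambda^I$, where $I\subseteq\{2,\ldots,r\}$ and $\sum_{i\in I}\lambda_i\leq2$.
\item[(ii)] $\Lim_\Gamma$ is homeomorphic to the product of a circle and a $4$-connected compact space. If $\lambda_2+\cdots+\lambda_r\leq2$, and in particular if $r\leq3$, it is homeomorphic to the solid torus $S^1\times D^{2r-2}$.
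\item[(iii)] If $\Gamma$ has parabolic elements, then
$$\{w\in\Omega\mid |w_2|+\cdots+|w_r|\geq(r-2)|w_1|\}\subseteq\Lim_\Gamma\subseteq\Omega,$$
and $C_\Gamma$ has the same projection to any three coordinates as the cone $\{x\mid 0\leq x_i\leq x_1 \text{ for all } i\}$.
\item[(iv)] If $r\leq3$, then $\Lim_\Gamma=\Omega$ if and only if $\Gamma$ has parabolic elements.
\end{itemize}
\end{thmB}

The region in (iii) does not depend on the group. Part (iv) gives the exact limit set for every lattice Veech group with cubic trace field and for the triangle groups $(2,q,\infty)$ with $q=7,9,14,18$. For $r\geq4$ we do not know whether parabolic elements force $\Lim_\Gamma=\Omega$; see the remark at the end of Section 4.

\section{Background}

We use the unit disc as the model of $\bbH^2$, with the distance $d$ of curvature $-1$. Subscripts of elements of $\PSL(2,\R)^r$ always denote components. For $g=(g_1,\ldots,g_r)$ we put
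$$\mu_j(g):=d(0,g_j0),\qquad \mu(g):=(\mu_1(g),\ldots,\mu_r(g)).$$
The maximum norm of $\R^r$ is written $\|\cdot\|$.

Let $\gamma\in\PSL(2,\R)$ and $p=\gamma^{-1}0$. For $z,z'$ in the closed disc,
\begin{equation}\label{E:Moebius}
|\gamma z-\gamma z'|=\frac{(1-|p|^2)\,|z-z'|}{|1-\bar pz|\,|1-\bar pz'|}.
\end{equation}
Here $|1-\bar pz|\geq|z-p|$ and $1-|p|^2\leq4e^{-d(0,p)}$. The formula also shows that $\gamma$ is $e^{d(0,p)}$-Lipschitz for the Euclidean metric.

\subsection{The limit set and the limit cone}
A point of the geometric boundary of $(\bbH^2)^r$ is identified with the initial direction $w\in S^{2r-1}\subset\C^r$ of the ray that joins the origin to it. It is \textit{regular} if no $w_j$ vanishes. It is then determined by $(w_j/|w_j|)_j\in(\partial\bbH^2)^r$ and by the projective point $(|w_1|:\ldots:|w_r|)$.

Let $\Gamma$ be a Zariski dense subgroup of an irreducible arithmetic group in $\PSL(2,\R)^r$. Its \textit{limit set} $\Lim_\Gamma$ is the set of accumulation points of an orbit in the geometric boundary. The two components of the regular limit points form the \textit{Furstenberg limit set} $F_\Gamma$ and the \textit{projective limit set} $P_\Gamma$. The \textit{limit cone} $C_\Gamma\subseteq\R^r_{\geq0}$ is the smallest closed cone that contains the vectors of translation lengths $(\ell(g_1),\ldots,\ell(g_r))$, $g\in\Gamma$.

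By Benoist \cite{Be}, $C_\Gamma$ is convex, has interior points and is the asymptotic cone of $\mu(\Gamma)$. By Link \cite{Li} (see also \cite[Section 1]{G12}), the regular part of $\Lim_\Gamma$ is $F_\Gamma\times P_\Gamma$, and $P_\Gamma$ is the projectivization of $C_\Gamma\cap\R^r_{>0}$. Since $\Lim_\Gamma$ is closed, it follows that
\begin{equation}\label{E:LimitSet}
\Lim_\Gamma=\{w\in S^{2r-1}\mid(|w_1|,\ldots,|w_r|)\in C_\Gamma\}\quad\text{if }F_\Gamma=(\partial\bbH^2)^r.
\end{equation}

\subsection{The growth indicator}
Quint's \textit{growth indicator} $\psi=\psi_\Gamma$ can be written as
$$\psi(x)=\lim_{\eps\to0}\ \limsup_{T\to\infty}\ \frac1T\log\#\{g\in\Gamma\mid\|\mu(g)-Tx\|\leq\eps T\},\qquad x\in\R^r.$$

\begin{theorem}[\cite{Qu}]
The function $\psi$ is positively homogeneous, upper semicontinuous and concave. It is finite and nonnegative on $C_\Gamma$, and equal to $-\infty$ elsewhere.
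\end{theorem}

In particular $\psi(x+y)\geq\psi(x)+\psi(y)$.

\subsection{Arithmetic groups}\label{S:Arithmetic}
Up to conjugation and commensurability, an irreducible arithmetic group in $\PSL(2,\R)^r$ is the image of the group of norm one units of an order in a quaternion algebra. This algebra is defined over a totally real field $K$ and splits at exactly $r$ real places $\sigma_1,\ldots,\sigma_r$ (see \cite{Bo}). Passing to a subgroup of finite index affects neither $\Lim_\Gamma$, $C_\Gamma$, $\psi$ nor any of our hypotheses. We therefore always assume that $\Gamma$ is torsion free and lies in such an image. This has three consequences.
\begin{itemize}
\item Every $p_j$ is injective on $\Gamma$.
\item If one component of $g\in\Gamma$ is parabolic, then all are.
\item For $g,g'\in\Gamma$ there is an algebraic integer $t\in K$ with $\sigma_j(t)=\tr[g_j,g'_j]$ for all $j$, the commutators being taken in $\SL(2,\R)$. The other embeddings of $K$ send $t$ into $[-2,2]$.
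\end{itemize}

\section{Subgroups with a nondiscrete projection}

Throughout this section $\Gamma$ is a Zariski dense subgroup of an irreducible arithmetic group, $p_1(\Gamma)$ is discrete, and $i$ is a fixed index for which $p_i(\Gamma)$ is not discrete. Being Zariski dense, $p_i(\Gamma)$ is then dense. We write $J:=\{1,\ldots,r\}\setminus\{i\}$ and $x':=x^{\{i\}}$.

\begin{theorem}\label{T:Wall}
If $x\in C_\Gamma$ and $\psi(x)\geq x_i/2$, then $x'\in C_\Gamma$ and $\psi(x')\geq\psi(x)-x_i/2$.
\end{theorem}

Applying this to the indices of $I$ one after the other gives Theorem A:

\begin{corollary}\label{C:Walls}
Let $p_l(\Gamma)$ be nondiscrete for all $l\in I$. If $x\in C_\Gamma$ and $\psi(x)\geq\frac12\sum_{l\in I}x_l$, then $x^I\in C_\Gamma$ and $\psi(x^I)\geq\psi(x)-\frac12\sum_{l\in I}x_l$.
\end{corollary}

To prove the theorem we count products $g^{-1}\tilde g$ for which $g_i0$ and $\tilde g_i0$ are close. The Cauchy--Schwarz inequality provides many of them, as in the classical lower bounds for return probabilities of random walks. The work lies in excluding cancellation in the other factors.

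Two observations are used repeatedly. First, the discreteness of $p_1(\Gamma)$ gives the following bound.
\begin{itemize}
\item[(D)] Let $R>0$ and $L\geq1$. The number of $g\in\Gamma$ such that $\mu_1(g)\leq L$ and $g_10$ is within distance $R$ of a given ray from $0$ is $O(L)$, with a constant that depends only on $\Gamma$ and $R$.
\end{itemize}
Second, for $\xi,\eta\in\partial\bbH^2$ the set $\{g\in\Gamma\mid g_j\xi=\eta\}$ is empty or a coset of a solvable group, because $p_j$ is injective. Its image under $p_i$ is thus nowhere dense, and we obtain:
\begin{itemize}
\item[(N)] The elements $g\in\Gamma$ that satisfy finitely many given conditions of the form $g_j\xi\neq\eta$ have dense image under $p_i$.
\end{itemize}

\subsection{A semigroup without cancellation}
Since $C_\Gamma$ has interior points, there is $h\in\Gamma$ with only hyperbolic components. For $j\in J$ let $h_j^+$ and $h_j^-$ be the attracting and the repelling fixed point of $h_j$. Choose disjoint compact neighbourhoods $U_j^\pm$ of these points in the closed disc $\overline{\bbH^2}$, neither containing $0$. Then
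$$\Sigma:=\{g\in\Gamma\mid g_j(\overline{\bbH^2}\setminus U_j^-)\subseteq U_j^+\text{ for all }j\in J\}$$
is a semigroup, and $g_j^{\pm1}0\in U_j^\pm$ for $g\in\Sigma$.

The geodesic segments that join two disjoint compact subsets of $\overline{\bbH^2}$ pass within a bounded distance of $0$. Hence there is $R>0$ such that, for all $a,b\in\Sigma$ and $j\in J$,
\begin{equation}\label{E:Additive}
d\big(a_j0,[0,a_jb_j0]\big)\leq R,\qquad|\mu_j(ab)-\mu_j(a)-\mu_j(b)|\leq2R.
\end{equation}
Moreover, \eqref{E:Moebius} bounds the Euclidean diameter:
\begin{equation}\label{E:Diameter}
\operatorname{diam}(a_jU_j^+)=O(e^{-\mu_j(a)})\qquad(a\in\Sigma,\ j\in J).
\end{equation}

The first lemma is a version of a theorem of Abels, Margulis and Soifer \cite{AMS}.

\begin{lemma}\label{L:AMS}
There is a finite set $E\subset\Gamma$ such that $EgE$ meets $\Sigma$ for every $g\in\Gamma$.
\end{lemma}
\begin{proof}
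By (N) there are $\delta>0$ and a set $E_0$ of $r$ elements of $\Gamma$ such that, for each $j\in J$ and each sign, the $r$ points $v_jh_j^\pm$, $v\in E_0$, have mutual distances at least $4\delta$. Any point of $\overline{\bbH^2}$ is closer than $2\delta$ to at most one of them. As $|J|=r-1$, given $g$ we can choose first $v\in E_0$ and then $u\in E_0$ with
$$|v_jh_j^+-g_j^{-1}0|\geq2\delta,\qquad|u_jh_j^--g_jv_jh_j^+|\geq2\delta\qquad(j\in J).$$
By \eqref{E:Moebius}, $g_j$ is $\delta^{-2}$-Lipschitz on the $\delta$-neighbourhood of $v_jh_j^+$. So there are neighbourhoods $V_j^\pm$ of $h_j^\pm$, independent of $g$, such that $(u^{-1}gv)_jV_j^+$ is disjoint from $V_j^-$. Take $N$ so large that $h_j^N$ maps the complement of $U_j^-$ into $V_j^+$ and the complement of $V_j^-$ into $U_j^+$, for all $j\in J$. Then $h^Nu^{-1}gvh^N\in\Sigma$.
\end{proof}

The next lemma says that products of elements of $\Sigma$ spread out in every factor, whether it is discrete or not. Its proof turns an approximate relation into an exact one by arithmetic, a device familiar from the work of Bourgain and Gamburd \cite{BG}.

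\begin{lemma}\label{L:Spread}
There is $M\geq1$ with the following property. Let $L\geq1$ and let $A\subset\Sigma$ be a set with $\|\mu(a)\|\leq L$ for all $a\in A$. Then for all $j$ and all $\xi,\eta\in\partial\bbH^2$,
$$\#\{(a,b)\in A^2\mid|a_jb_j\xi-\eta|\leq e^{-ML}\}\leq ML|A|.$$
\end{lemma}
\begin{proof}
The implied constants in this proof depend only on $\Gamma$ and $\Sigma$. Let $X$ be the set of the products $ab$ of the pairs to be counted, and fix $f\in X$. Every $g\in f^{-1}X$ satisfies $\|\mu(g)\|\leq4L$ and $|g_j\xi-\xi|\leq2e^{(2-M)L}$. Represent isometries by matrices in $\SL(2,\R)$, so that $\mathrm{SO}(2)$ fixes $0$ and the upper triangular matrices fix $\xi$. Then all components of $g$ have operator norm at most $e^{2L}$, and the lower left entry of $g_j$ is $O(e^{(4-M)L})$.

Let $g,g'\in f^{-1}X$. For every $l$ the number
$$\tr[g_l,g'_l]-2=-\det(g_lg'_l-g'_lg_l)$$
is given by a polynomial of degree four in the entries, and this polynomial vanishes on pairs of upper triangular matrices. So the number is $O(e^{8L})$ for all $l$, and $O(e^{(10-M)L})$ for $l=j$. With $t$ as in \S\ref{S:Arithmetic}, the norm of the algebraic integer $t-2$ is therefore $O(e^{(8[K:\Q]+2-M)L})$. If $M$ is large enough, this forces $t=2$.

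Thus $g_1$ and $g'_1$ have a common fixed point. In a torsion free Fuchsian group, two nontrivial elements with a common fixed point have the same fixed points, and these lie on the boundary (see \cite[Theorems 4.3.5 and 5.1.2]{Bea}). Hence $p_1(f^{-1}X)$ fixes a point $\zeta'\in\partial\bbH^2$. All our pairs then satisfy $a_1b_1\zeta'=\zeta$, where $\zeta:=f_1\zeta'$.

By \eqref{E:Additive} and the thinness of triangles, $a_10$ is within distance $R+1$ of one of the rays $[0,\zeta)$ and $[a_1b_10,\zeta)$. In the first case (D) leaves $O(L)$ possibilities for $a$. In the second case $b_1^{-1}0$ is within distance $R+1$ of $[0,\zeta')$, which leaves $O(L)$ possibilities for $b$. So there are $O(L|A|)$ pairs, and the lemma holds for large $M$.
\end{proof}

\subsection{A direction of positive growth in the wall}
Call a vector $y$ \textit{admissible} if $y_i=0$, $y_j>0$ for all $j\in J$, and $\psi(y)>0$. To find one we need an element with a single elliptic component. Such elements are constructed in \cite{G12,G15}; we include a short argument.

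\begin{lemma}\label{L:Elliptic}
There is $u\in\Gamma$ such that $u_i$ is elliptic and $u_j$ is hyperbolic for all $j\in J$.
\end{lemma}
\begin{proof}
Let $j\in J$. We claim that there is a sequence in $\Gamma$ along which $\mu_i$ is bounded and $\mu_j\to\infty$. Let $H$ be the closure of the projection of $\Gamma$ to the factors $i$ and $j$. If the claim fails, the projection of $H$ to the factor $i$ is proper, so it is onto and has compact kernel. By Zariski density the Lie algebra of $H$ is an ideal. Hence $H$ contains the factor $i$ and is its product with a compact group. Then $p_j(\Gamma)$ is bounded, contrary to Zariski density.

By Lemma~\ref{L:AMS} these sequences can be taken in $\Sigma$. Multiplying them term by term and using \eqref{E:Additive}, we get a sequence $g^{(n)}$ with $\mu_i$ bounded and $\mu_j\to\infty$ for all $j\in J$. Along a subsequence, $g_i^{(n)}$ converges to some $\gamma\in\PSL(2,\R)$, while $g_j^{(n)}0$ and $(g_j^{(n)})^{-1}0$ converge to boundary points $\xi_j$ and $\eta_j$. By (N) there is $f\in\Gamma$ with $f_i\gamma$ elliptic and $f_j\xi_j\neq\eta_j$ for $j\in J$. Put $u:=fg^{(n)}$ with $n$ large. Then $u_i$ is elliptic. For $j\in J$, the component $u_j$ maps a small closed arc around $f_j\xi_j$ into its interior, so it is hyperbolic.
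\end{proof}

\begin{lemma}\label{L:Seed}
Admissible vectors exist.
\end{lemma}
\begin{proof}
Let $u$ be as in Lemma~\ref{L:Elliptic}. Since $p_1(\Gamma)$ is nonelementary, after replacing $u$ by a power we find $v\in\Gamma$ such that $u,v$ freely generate a free group. Then $u_i$ is an irrational rotation about a point $q$. We have $\rho:=d(q,v_iq)>0$, because $u_i$ and $v_i$ do not commute.

Let $\mathcal B$ be the closed ball of radius $\rho+1$ about $q$. If a point $z\in\mathcal B$ is rotated about $q$ onto the ray through $v_i^{-1}q$, its distance from $v_i^{-1}q$ becomes at most $\max(\rho,1)<\rho+1$. Hence there is $N$ such that, for each $z\in\mathcal B$, at least two exponents $n\in\{1,\ldots,N\}$ satisfy $v_iu_i^nz\in\mathcal B$. For every $m$ we obtain $2^m$ distinct elements
$$g=vu^{n_m}\cdots vu^{n_1}\quad\text{with}\quad g_iq\in\mathcal B.$$
They satisfy $\mu_i(g)=O(1)$ and $\|\mu(g)\|=O(m)$. So the vectors $\mu(g)/m$ approach a compact subset of the wall $\{x_i=0\}$. A finite covering argument shows that this subset contains a point $y^0$ with $\psi(y^0)\geq\log2$. The vector $y^0+(\ell(u_1),\ldots,\ell(u_r))$ is admissible.
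\end{proof}

\subsection{Moving along the wall}
The heart of the matter is a local form of Theorem~\ref{T:Wall}.

\begin{proposition}\label{P:Step}
For every admissible $y$ there is $c>0$ such that
$$\psi(y+x')\geq\psi(y)+\psi(x)-x_i/2$$
for all $x\in C_\Gamma$ with $x_i\leq c$.
\end{proposition}
\begin{proof}
By homogeneity we may assume $\|y\|=1/2$. Let $M$ be as in Lemma~\ref{L:Spread}. Fix an integer $k\geq2$ with $ky_j\geq M+2$ for all $j\in J$, and put $c:=\psi(y)/(4k)$. Let $x\in C_\Gamma$ with $x_i\leq c$, and let $0<\eps<\min(c/4,1/(2k))$.

By Lemma~\ref{L:AMS} and the definition of $\psi$, there are arbitrarily large numbers $L$ and $T$ and finite sets $A,B\subset\Sigma$ with
\begin{align*}
|A|&\geq e^{(\psi(y)-\eps)L},&\|\mu(a)-Ly\|&\leq\eps L\quad(a\in A),\\
|B|&\geq e^{(\psi(x)-\eps)T},&\|\mu(b)-Tx\|&\leq\eps T\quad(b\in B).
\end{align*}
We fix $L$ and $A$, with $L$ large in terms of $\Gamma$, $\Sigma$, $y$ and $\eps$; in particular $2R\leq\eps L$. Afterwards $T$ will tend to infinity. Note that $\|\mu(a)\|\leq L$ on $A$. For a tuple $\bv$ of elements of $\Sigma$, we write $[\bv]\in\Sigma$ for the product of its entries.

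\medskip
\textbf{Step 1: Most pairs are separated.} Call $\ba,\ba'\in A^k$ \textit{separated} if $[\ba]_jU_j^+$ and $[\ba']_jU_j^+$ are disjoint for all $j\in J$. By \eqref{E:Additive},
$$\mu_j([\ba])\geq k(y_j-2\eps)L\geq(M+1)L\qquad(j\in J).$$
So by \eqref{E:Diameter} these sets have diameter at most $\frac12e^{-ML}$. A pair that is not separated therefore satisfies $|[\ba]_jh_j^+-[\ba']_jh_j^+|\leq e^{-ML}$ for some $j\in J$. Fix $j$, $\ba'$ and all entries of $\ba$ except the first two, and apply Lemma~\ref{L:Spread}. It follows that the proportion of pairs that are not separated is at most
\begin{equation}\label{E:Separated}
\frac{rML}{|A|}\leq\frac\beta2,\qquad\text{where }\beta:=e^{-\psi(y)L/2}.
\end{equation}

\medskip
\textbf{Step 2: Coincidences in the $i$-th factor.} The group $\Gamma$ acts unitarily on $L^2(\bbH^2)$ by $g\varphi:=\varphi\circ g_i^{-1}$. Let $\chi$ be the characteristic function of the ball of area $1$ about $0$; its radius is less than $1$. Define
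$$\varphi_0:=\frac1{|B|}\sum_{b\in B}b\chi,\qquad\varphi_{n+1}:=\frac1{|A|^k}\sum_{\ba\in A^k}[\ba]\varphi_n.$$
These functions are nonnegative with integral $1$, and their $L^2$-norms do not increase with $n$. Let $m:=\lfloor T/(kL)\rfloor$. Since $y_i=0$, the support of $\varphi_m$ lies in the ball of radius $(x_i+2\eps)T+1$ about $0$. A ball of radius $\rho$ has area at most $\pi e^\rho$. So for large $T$ the Cauchy--Schwarz inequality gives
\begin{equation}\label{E:CS}
\|\varphi_n\|_2^2\geq\|\varphi_m\|_2^2\geq e^{-(x_i+3\eps)T}\qquad(n\leq m).
\end{equation}
On the other hand $\|\varphi_0\|_2\leq1$, $\beta^m\leq\beta^{-1}e^{-2cT}$ and $x_i+3\eps<2c$. Hence for large $T$ there is $n<m$ with
$$\beta\|\varphi_n\|_2^2\leq\|\varphi_{n+1}\|_2^2=\frac1{|A|^{2k}}\sum_{\ba,\ba'\in A^k}\big\langle[\ba]\varphi_n,[\ba']\varphi_n\big\rangle.$$
By \eqref{E:Separated}, the pairs that are not separated contribute at most $\frac\beta2\|\varphi_n\|_2^2$ to the right hand side. So we can fix a separated pair $\ba,\ba'$ with
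$$\big\langle[\ba]\varphi_n,[\ba']\varphi_n\big\rangle\geq\frac\beta2\|\varphi_n\|_2^2.$$

The function $\varphi_n$ is the average of the $[\bv]\chi$ over $\bv\in V:=A^{kn}\times B$. The scalar product of two translates of $\chi$ is at most $1$, and it vanishes if their centres are more than $2$ apart. In view of \eqref{E:CS}, there are at least
\begin{equation}\label{E:Pairs}
\frac\beta2\,e^{-(x_i+3\eps)T}\,|V|^2
\end{equation}
pairs $(\bv,\bv')\in V^2$ for which the element
$$g=g(\bv,\bv'):=([\ba][\bv])^{-1}[\ba'][\bv']$$
satisfies $\mu_i(g)\leq2$.

\medskip
\textbf{Step 3: The other factors.} Put $s:=knL/T\in[0,1]$ and let $j\in J$. By \eqref{E:Additive}, every $\bv\in V$ satisfies
$$|\mu_j([\bv])-T(sy_j+x_j)|\leq kn\eps L+\eps T+2Rkn\leq3\eps T.$$
The points $([\ba][\bv])_j0$ and $([\ba'][\bv'])_j0$ lie in the disjoint compact sets $[\ba]_jU_j^+$ and $[\ba']_jU_j^+$. So the segment between them passes within a distance $R'$ of $0$. As there are only finitely many separated pairs, $R'$ can be chosen independent of $T$. The length of the segment is $\mu_j(g)$. Therefore $\mu_j(g)-\mu_j([\bv])-\mu_j([\bv'])$ is bounded independently of $T$. For large $T$, all the elements found in Step 2 thus satisfy
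\begin{equation}\label{E:Position}
\|\mu(g)-2T(sy+x')\|\leq7\eps T.
\end{equation}

\medskip
\textbf{Step 4: Counting.} We bound the number of pairs $(\bv,\bv')$ that give the same $g$. By Step 3, the point $([\ba][\bv])_1^{-1}0$ is within distance $R'$ of $[0,g_10]$. By (D) there are $O(T)$ possibilities for $[\bv]$, and each of them determines $[\bv']$.

Suppose next that $[\bv]$ is given and $n\geq1$. By \eqref{E:Additive} and (D) there are $O(L)$ possibilities for the first entry of $\bv$, with a constant depending only on $\Gamma$ and $R$. This is at most $e^{\eps L}$, since $L$ is large. Removing this entry and repeating the argument, we see that at most $e^{\eps Lkn}\leq e^{\eps T}$ tuples have a given product. Altogether each $g$ comes from $O(Te^{2\eps T})$ pairs.

We have $|V|\geq e^{(s\psi(y)+\psi(x)-2\eps)T}$. So by \eqref{E:Pairs}, for large $T$ at least
$$\exp\big(2T\,(s\psi(y)+\psi(x)-x_i/2-5\eps)\big)$$
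elements of $\Gamma$ satisfy \eqref{E:Position}. Now let first $T\to\infty$ and then $\eps\to0$, each time along a sequence for which $s$ converges. For the limit $s_0\in[0,1]$ we obtain
$$\psi(s_0y+x')\geq s_0\psi(y)+\psi(x)-x_i/2.$$
The proposition follows, because $\psi(y+x')\geq(1-s_0)\psi(y)+\psi(s_0y+x')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:Wall}]
Put $\kappa:=\psi(x)-x_i/2\geq0$ and take an admissible $y$ (Lemma~\ref{L:Seed}). The set
$$\mathcal T:=\{t\geq0\mid\psi(y+tx')\geq\psi(y)+t\kappa\}$$
contains $0$, and it is closed by upper semicontinuity. If $t\in\mathcal T$, then $y+tx'$ is admissible. Proposition~\ref{P:Step}, applied to this vector and to $\tau x$, shows that $t+\tau\in\mathcal T$ for small $\tau>0$. So $\mathcal T$ has no largest element and is unbounded. For positive $t\in\mathcal T$ we have $\psi(x'+y/t)\geq\kappa$. Upper semicontinuity gives $\psi(x')\geq\kappa$, and in particular $x'\in C_\Gamma$.
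\end{proof}

\section{The limit set of groups of modular type}

Let $\Gamma$ be of modular type and $S:=p_1(\Gamma)$, a Fuchsian group of finite covolume. It is shown in \cite[Section 3]{G12} that $\Gamma$ is Zariski dense, that $p_i(\Gamma)$ is nondiscrete for all $i\geq2$, and that $F_\Gamma=(\partial\bbH^2)^r$. Hence \eqref{E:LimitSet} holds, and Corollary~\ref{C:Walls} applies to every $I\subseteq\{2,\ldots,r\}$.

After passing to a subgroup of finite index and conjugating each factor by an isometry, the modular embedding provides holomorphic maps $\Phi_i:\bbH^2\to\bbH^2$ with $\Phi_1=\mathrm{id}$ and
$$\Phi_i(0)=0,\qquad\Phi_i(g_1z)=g_i\Phi_i(z)\qquad(g\in\Gamma,\ z\in\bbH^2).$$
Let $\|d\Phi_i\|$ be the norm of the differential for the hyperbolic metric. It is a function on $S\backslash\bbH^2$. For $i\geq2$ the map $\Phi_i$ is neither constant nor an isometry, because $p_i(\Gamma)$ is dense. So $\|d\Phi_i\|<1$ everywhere, by the Schwarz--Pick lemma. As $g_i0=\Phi_i(g_10)$, we have
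\begin{equation}\label{E:Schwarz}
\mu_i(g)\leq\sup\|d\Phi_i\|\cdot\mu_1(g)\leq\mu_1(g)\qquad(g\in\Gamma).
\end{equation}
This gives the known inclusion $\Lim_\Gamma\subseteq\Omega$.

\subsection{The limit cone}
Define $\lambda=(\lambda_1,\ldots,\lambda_r)$ by
$$\lambda_i:=\frac1{\operatorname{area}(S\backslash\bbH^2)}\int_{S\backslash\bbH^2}\|d\Phi_i\|^2.$$
Then $\lambda_1=1$ and $0<\lambda_i<1$ for $i\geq2$. The first half of the next proof identifies these numbers with Lyapunov exponents. It is the argument behind Kontsevich's formula, see \cite{Fo,BM}.

\begin{lemma}\label{L:Lyapunov}
We have $\psi(\lambda)\geq1$.
\end{lemma}
\begin{proof}
Let $z(T,\theta)$ be the point at distance $T$ from $0$ in the direction $\theta$. We use that the geodesic flow of $S\backslash\bbH^2$ is mixing, and that the circles $z(T,\cdot)$ become equidistributed in $S\backslash\bbH^2$ as $T\to\infty$ (see \cite{EM}).

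By the subadditive ergodic theorem there is a constant $\alpha_i$ such that $d\big(\Phi_i(\gamma(0)),\Phi_i(\gamma(T))\big)/T\to\alpha_i$ for almost every unit speed geodesic $\gamma$. Since $\Phi_i$ is $1$-Lipschitz, this property depends only on $\gamma(+\infty)$. Hence
\begin{equation}\label{E:Kingman}
\frac1T\,d\big(0,\Phi_i(z(T,\theta))\big)\longrightarrow\alpha_i\qquad\text{for almost all }\theta.
\end{equation}
The function $-\log(1-|\Phi_i|^2)$ differs from $d(0,\Phi_i)$ by at most $\log4$, and its hyperbolic Laplacian is $\|d\Phi_i\|^2$. Let $m(T)$ be its mean over the circle of radius $T$. Green's formula and equidistribution give
$$m'(T)=\frac1{2\pi\sinh T}\int_{d(0,z)\leq T}\|d\Phi_i\|^2\longrightarrow\lambda_i.$$
By dominated convergence $m(T)/T\to\alpha_i$. Thus $\alpha_i=\lambda_i$.

Choose $\rho$ such that the open ball of radius $\rho$ about $0$ covers more than half of the area of $S\backslash\bbH^2$. Let $\eps>0$ and let $T$ be large. By equidistribution and \eqref{E:Kingman}, for at least half of all $\theta$ the point $z=z(T,\theta)$ has two properties: $d(z,g_10)<\rho$ for some $g\in\Gamma$, and $|d(0,\Phi_i(z))-\lambda_iT|\leq\eps T$ for all $i$. Such a $g$ satisfies $\|\mu(g)-T\lambda\|\leq\eps T+\rho$. A single $g$ serves only a set of directions of measure $O(e^{-T})$. So the number of these $g$ is at least a positive constant times $e^T$.
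\end{proof}

\begin{theorem}\label{T:Cone}
Let $\Gamma$ be of modular type. Then $\lambda^I\in C_\Gamma$ for every $I\subseteq\{2,\ldots,r\}$ with $\sum_{i\in I}\lambda_i\leq2$, and in particular whenever $|I|\leq2$. These vectors span an $r$-dimensional convex cone in $C_\Gamma$.
\end{theorem}
\begin{proof}
Apply Corollary~\ref{C:Walls} to $x=\lambda$, using Lemma~\ref{L:Lyapunov}. The last assertion holds because $C_\Gamma$ is convex and the vectors $\lambda,\lambda^{\{2\}},\ldots,\lambda^{\{r\}}$ are linearly independent.
\end{proof}

\subsection{The topology of the limit set}
We index the coordinates of $\R^{r-1}$ and $\C^{r-1}$ by $2,\ldots,r$ and put
$$Q:=\{t\in\R^{r-1}\mid(1,t)\in C_\Gamma\},\qquad Z:=\{z\in\C^{r-1}\mid(|z_2|,\ldots,|z_r|)\in Q\}.$$
By \eqref{E:Schwarz}, $Q$ is a compact convex subset of $[0,1]^{r-1}$. By \eqref{E:LimitSet}, the map $w\mapsto w/|w_1|$ is a homeomorphism from $\Lim_\Gamma$ onto $S^1\times Z$.

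\begin{theorem}\label{T:Topology}
The space $Z$ is $4$-connected; in particular $\pi_1(\Lim_\Gamma)\cong\Z$. If $\lambda_2+\cdots+\lambda_r\leq2$, then $\Lim_\Gamma$ is homeomorphic to $S^1\times D^{2r-2}$.
\end{theorem}
\begin{proof}
Let $\mathcal I$ be the family of those $I\subseteq\{2,\ldots,r\}$ for which some point $q(I)\in Q$ vanishes in all coordinates from $I$. Let $Y\supseteq Z$ be the set of all $z\in\C^{r-1}$ with $\{l\mid z_l=0\}\in\mathcal I$. By Theorem~\ref{T:Cone}, $\mathcal I$ contains all sets with at most two elements. So $Y$ is the complement of finitely many linear subspaces of real codimension at least $6$. By general position it is $4$-connected.

For $z\in Y$ let $\nu(z)\in Q$ be the mean of the points $q(I)$, $I\in\mathcal I$, with the weights $\prod_{l\notin I}|z_l|$. These weights do not all vanish, so $\nu$ is continuous. Also, $z_l=0$ implies $\nu_l(z)=0$. Hence we get a homotopy $H_s:Y\to Y$, $0\leq s\leq1$, by keeping the argument of each $z_l$ and changing its modulus to $(1-s)|z_l|+s\nu_l(z)$. We have $H_0=\mathrm{id}$ and $H_1(Y)\subseteq Z$, and $H_s(Z)\subseteq Z$ by convexity. So $Z$ is homotopy equivalent to $Y$.

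Now let $\lambda_2+\cdots+\lambda_r\leq2$. By Theorem~\ref{T:Cone}, $Q$ contains the box $\prod_{l\geq2}[0,\lambda_l]$. So the function $N(t):=\inf\{\tau>0\mid t\in\tau Q\}$ on $\R^{r-1}_{\geq0}$ is homogeneous, subadditive and comparable to $\|t\|$. It is lower semicontinuous because $Q$ is closed. It is also upper semicontinuous. Indeed, let $0<\delta<1$. For $t'$ close enough to $t$, the vector $t'-(1-\delta)t$ is nonnegative and of size $O(\delta)$, so that $N(t')\leq N(t)+O(\delta)$. Therefore the map $z\mapsto N(|z_2|,\ldots,|z_r|)\,z/|z|$, extended by $0\mapsto0$, is a homeomorphism from $Z$ onto the closed unit ball of $\C^{r-1}$.
\end{proof}

\begin{rem}
The condition on the exponents also holds for some groups with $r>3$. For the triangle group $(2,q,\infty)$ the factors correspond to the integers $k$ prime to $q$ with $1\leq k<q/2$. The associated component of the modular embedding maps a triangle with angles $\frac\pi2,\frac\pi q,0$ conformally onto one with angles $\frac\pi2,\frac{k\pi}q,0$ (see \cite{CW}). Its exponent is the ratio $(q-2k)/(q-2)$ of the two areas. For $q=11$ we get $r=5$ and $\lambda_2+\cdots+\lambda_5=16/9$, so the limit set is homeomorphic to $S^1\times D^8$.
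\end{rem}

\section{Groups with cusps}

Put $\one:=(1,\ldots,1)$. By \cite[Section 4]{G12}, a parabolic element forces $\one\in C_\Gamma$. Its powers grow just fast enough for Theorem~\ref{T:Wall} to apply, and no modular embedding is needed for this.

\begin{proposition}\label{P:Parabolic}
Let $\Gamma$ be a Zariski dense subgroup of an irreducible arithmetic group in $\PSL(2,\R)^r$, with $p_1(\Gamma)$ discrete and $p_i(\Gamma)$ nondiscrete. If $\Gamma$ has a parabolic element, then $\one$ and $\one^{\{i\}}$ belong to $C_\Gamma$.
\end{proposition}
\begin{proof}
If $u\in\Gamma$ is parabolic, then $\mu_j(u^n)=2\log n+O(1)$ for all $j$ and all $n\geq1$. The exponents with $e^{T/2}\leq n\leq2e^{T/2}$ show that $\psi(\one)\geq1/2$. Now apply Theorem~\ref{T:Wall} to $x=\one$.
\end{proof}

Let $C_0:=\{x\in\R^r\mid0\leq x_i\leq x_1\text{ for all }i\}$ be the cone that corresponds to $\Omega$.

\begin{theorem}\label{T:Cusps}
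Let $\Gamma$ be of modular type and contain a parabolic element. Then
$$\{x\in C_0\mid x_2+\cdots+x_r\geq(r-2)x_1\}\subseteq C_\Gamma\subseteq C_0.$$
Moreover, $C_\Gamma$ and $C_0$ have the same projection to any three coordinates.
\end{theorem}
\begin{proof}
The second inclusion follows from \eqref{E:Schwarz}. Every $x\in\R^r$ can be written as
$$x=\big(x_2+\cdots+x_r-(r-2)x_1\big)\one+\sum_{i=2}^r(x_1-x_i)\one^{\{i\}}.$$
So the first inclusion follows from Proposition~\ref{P:Parabolic} and the convexity of $C_\Gamma$.

Let $i,k\geq2$ be distinct. By Proposition~\ref{P:Parabolic} and Theorem~\ref{T:Cone}, $C_\Gamma$ contains $\one$, $\one^{\{i\}}$, $\one^{\{k\}}$ and $\lambda^{\{i,k\}}$. In the coordinates $1,i,k$ these vectors are
$$(1,1,1),\quad(1,0,1),\quad(1,1,0),\quad(1,0,0),$$
and they span the projection of $C_0$. If $i,k,l\geq2$ are distinct, then the projections of $\lambda^{\{k,l\}}$, $\lambda^{\{i,l\}}$ and $\lambda^{\{i,k\}}$ to the coordinates $i,k,l$ span the whole octant $\R^3_{\geq0}$.
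\end{proof}

\begin{corollary}\label{C:Exact}
Let $\Gamma$ be of modular type with $r\leq3$. Then $\Lim_\Gamma=\Omega$ if and only if $\Gamma$ has a parabolic element.
\end{corollary}
\begin{proof}
If there is a parabolic element, Theorem~\ref{T:Cusps} gives $C_\Gamma=C_0$, by its first part for $r=2$ and by its second part for $r=3$. So $\Lim_\Gamma=\Omega$ by \eqref{E:LimitSet}. Otherwise $S\backslash\bbH^2$ is compact and $\sup\|d\Phi_2\|<1$. Then $\one\notin C_\Gamma$ by \eqref{E:Schwarz}.
\end{proof}

\begin{rem}
Let $r\geq4$ and let $\Gamma$ be as in Theorem~\ref{T:Cusps}. The theorem shows that each of the inequalities $x_i\leq x_1$, $i\geq2$, cuts out a face of $C_\Gamma$ of codimension one. Our method does not decide whether $C_\Gamma=C_0$. For example, to obtain $(1,1,0,0)$ from $\one$ by Corollary~\ref{C:Walls} one would need $\psi(\one)\geq1$, and the cusps supply only $1/2$.

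The vector $(1,0,\ldots,0)$ is tied to a known problem. If it lies outside $C_\Gamma$, then the projection of $\Gamma$ to the last $r-1$ factors is discrete. A minimal set of these factors with discrete projection has at least two members, and it yields an irreducible discrete subgroup that is virtually free and hence not a lattice. Whether such subgroups exist is asked in \cite[\S3.1]{BFML}, following a question of Benoist.
\end{rem}

\end{document}
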